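# Moment Stabilization of Vector Plants under Random Rates and Random Switching

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a linear plant of arbitrary dimension $n$ can be stabilized in the $\eta$th moment through a channel whose rate varies at random. The plant matrices may also switch at random and need not commute, and the disturbances may be unbounded. The criterion consists of $n$ strict inequalities, of which the $k$th compares the growth of $k$-dimensional volumes with the number of delivered bits. For time-invariant plants, it shows that the necessary conditions of Minero, Franceschetti, Dey, and Nair are sufficient. For constant rates, it gives the minimum data rate of vector Markov jump systems. For $\eta\ge2$, the same criterion governs Gaussian fading channels with feedback. In our schemes, the two ends of the channel propagate a common matrix-valued zoom parameter and always refine its longest axis.

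## 1. Introduction

#### Motivation and literature review

The data-rate theorem states that a linear plant can be stabilized through a channel of constant rate exactly when that rate exceeds the sum of $\log|\lambda|$ over its unstable eigenvalues [1, 2]. Wireless links, however, lose packets and fade, and plants change their operating modes. Moment stability then depends on rare unfavorable periods, and the average rate no longer decides it.

For scalar plants, this effect is well understood. If the pole is $\lambda$ and the rates $R_t$ are independent and identically distributed (i.i.d.), then mean-square stabilization is possible if and only if $\lambda^2\,\mathbb E\,2^{-2R_0}<1$; see [3, 4]. Markov channels were treated in [5, 6], and scalar Markov jump plants in [7].

For vector plants, Minero, Franceschetti, Dey, and Nair [4] derived a family of necessary inequalities. They also gave a sufficient condition, based on dividing the current rate among the modes. The two conditions agree only in special cases, and a gap remains in the Markov setting [5, 6]. The need to give different modes different priorities was pointed out in [8]. For Gaussian fading channels, matching conditions were obtained in dimension two [9]. For switched plants, the minimum rate of worst-case state observation is known [10]. To our knowledge, no exact moment criterion is available in general dimension, either for random rates or for random switching.

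#### Problem description

We consider the plant
$$
x_{t+1}=A_tx_t+B_tu_t+w_t,\qquad y_t=C_tx_t+v_t,\qquad t\in\mathbb Z_{\ge0},\tag{1}
$$
with state $x_t\in\mathbb R^n$. An encoder observes $y_t$ and reaches the controller through a channel of rate $R_t$. The matrices and the rate are functions of a random environment $\theta_t$, which both ends observe causally. Given $\eta>0$, we call the plant *stabilizable* over the channel if some encoder and controller achieve
$$
\sup_{t\ge0}\mathbb E|x_t|^\eta<\infty .
$$
Our aim is a necessary and sufficient condition under three hypotheses:

1. The environment is stationary and satisfies a mixing condition.
2. Without the channel, the plant admits a feedback and an observer that are contracting in the $\eta$th mean.
3. The noise is nondegenerate and has bounded moments of some order above $\eta$.

#### Comparisons and contributions

Let $\sigma_1\ge\dots\ge\sigma_n$ be the singular values of $A_{t-1}\cdots A_0$. We prove that the plant is stabilizable if and only if
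$$
\rho_k:=\lim_{t\to\infty}\Big(\mathbb E\Big[\big(2^{-(R_0+\dots+R_{t-1})}\,\sigma_1\cdots\sigma_k\big)^{\eta/k}\Big]\Big)^{1/t}<1
\quad\text{for } k=1,\dots,n.\tag{2}
$$
This holds for digital channels and every $\eta>0$ (Theorem 4.1), and for Gaussian fading channels and every $\eta\ge2$ (Theorem 5.1). The critical case $\max_k\rho_k=1$ is included.

The design resembles one that Wakaiki [11] used for self-triggered control of contracting systems. There, the state is predicted from quantized data, and an open-loop growth bound turns the zoom parameter into a bound on the prediction error. This bound schedules the next transmission. Closed-loop contraction is used separately, to pass from the error to the state. In [11], the zoom parameter is a scalar and decides *when* to sample. Here it is a matrix and decides *which direction* to sample, and we bound the growth of volumes of every dimension.

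The main new step is Lemma 3.2. When the longest axis is refined, either the $k$-dimensional volume benefits from all the delivered bits, or it is controlled by the $(k+1)$-dimensional volume. The $n$ conditions in (2) therefore combine into a triangular system of drift inequalities.

Several other ingredients are borrowed:

- Refining the longest axis is a geometric form of serving the longest queue. Such rules are known to be optimal for large deviations of queues [12, 13].
- A weighted sum of roots of volumes was used as a potential for contextual search in [14].
- Zooming out goes back to [15], and our weight function for unbounded noise is adapted from [2].
- The converse extends the entropy-power argument of [2, 4] to products of random matrices.
- The Gaussian scheme uses the linear feedback code of [16].

#### Paper organization

Section 2 states the assumptions and reduces stabilization to a bound on the prediction error. Section 3 contains the estimates on volume growth. Digital and Gaussian channels are treated in Sections 4 and 5. Section 6 makes the criterion explicit, Section 7 gives two examples, and Section 8 concludes.

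#### Notation

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the spectral norm. Logarithms have base 2. Differential entropy and mutual information are denoted by $h$ and $\mathrm I$. For $r>0$, a sequence $X_t$ is *bounded in $L^r$* if $\sup_t\mathbb E|X_t|^r<\infty$.

For $M\in\mathbb R^{n\times n}$ with singular values $\sigma_1\ge\dots\ge\sigma_n$, put
$$
m_k(M):=(\sigma_1\cdots\sigma_k)^{1/k}=\|\wedge^kM\|^{1/k},\qquad m_{n+1}(M):=0 .
$$
Then $\|M\|=m_1(M)\ge\dots\ge m_n(M)$ and $m_k(MM')\le m_k(M)\,m_k(M')$.

## 2. Basic assumptions and system properties

### 2.1. Assumptions on the plant and the environment

Let $\theta=(\theta_t)_{t\in\mathbb Z}$ be a stationary process in a standard Borel space. Let $(A_t,B_t,C_t,R_t)$ be a fixed measurable function of $\theta_t$. The three matrices are bounded, and we fix $a\ge1$ with $\|A_t\|\le a$. The rate $R_t\in[0,\infty)$ may be unbounded and may be correlated with the matrices.

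**Assumption 2.1.** There exist $g\in\mathbb Z_{\ge0}$ and $\beta\ge1$ such that
$$
\mathbb E[X\mid\theta_s,\ s<t]\le\beta\,\mathbb EX
$$
for every $t$ and every nonnegative measurable function $X$ of $(\theta_s)_{s\ge t+g}$.

This covers three standard models:

- i.i.d. processes, with $g=0$ and $\beta=1$;
- irreducible finite Markov chains with stationary law $\pi$, with $g=0$ and $\beta=1/\min_i\pi_i$;
- i.i.d. values held over blocks of length $\ell$, with a uniform phase recorded in $\theta_t$ and $g=\beta=\ell$.

**Assumption 2.2.** There exist bounded measurable gains $K_t=K(\theta_t)$ and $L_t=L(\theta_t)$ such that $\mathbb E\|G_{t-1}\cdots G_0\|^\eta\to0$, both for $G_t=A_t+B_tK_t$ and for $G_t=A_t-L_tC_t$.

For constant matrices, this holds whenever $(A,B)$ is stabilizable and $(C,A)$ is detectable.

**Assumption 2.3.** The process $\theta$ and the vectors $x_0,w_0,v_0,w_1,v_1,\dots$ are mutually independent. These vectors are bounded in $L^p$ for some $p>\eta$, and $\inf_th(w_t)>-\infty$.

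The entropy bound is used only for necessity. We write $\mathbb E_\theta$ for the expectation given the whole environment. We let $\mathcal F_t$ be generated by $(\theta_s)_{s<t}$, by $x_0$, and by the noises at all times, including the channel noise of Section 5. By independence, Assumption 2.1 remains valid when the conditioning is on $\mathcal F_t$.

### 2.2. Growth and decay properties

Assumptions 2.1–2.3 are in force from now on. Consider a family $X_{s,t}\ge0$ of the form $X_{s,t}=f_{t-s}(\theta_s,\dots,\theta_{t-1})$. We call it *submultiplicative* if, for some $b\ge1$,
$$
X_{r,t}\le X_{r,s}X_{s,t}\quad\text{and}\quad X_{s,t}\le b^{t-s}\qquad(r\le s\le t).
$$
The following elementary lemma is proved in the Appendix.

**Lemma 2.4.** *For a submultiplicative family, the limit $\rho=\lim_t(\mathbb EX_{0,t})^{1/t}$ exists, and the following statements are equivalent:*

1. *$\rho<1$.*
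2. *$\mathbb EX_{0,t}\to0$.*
3. *There exist $c>0$ and $\gamma\in(0,1)$ such that $\mathbb E[X_{s,t}\mid\mathcal F_s]\le c\gamma^{t-s}$ for all $s\le t$.*

Define
$$
\Phi_{s,t}:=A_{t-1}\cdots A_s,\qquad N_{s,t}:=\sum_{i=s}^{t-1}R_i,\qquad Z^{(k)}_{s,t}:=2^{-N_{s,t}/k}\,m_k(\Phi_{s,t}).
$$
The family $(Z^{(k)}_{s,t})^\eta$ is submultiplicative, and its growth factor is the number $\rho_k$ in (2).

We next record an input-to-state property.

**Lemma 2.5.** *Let $G_t=G(\theta_t)$ be bounded matrices with $\mathbb E\|G_{t-1}\cdots G_0\|^r\to0$. Let $z_{t+1}=G_tz_t+d_t$, where $z_0$ is $\mathcal F_0$-measurable and $d_t$ is $\mathcal F_{t+1}$-measurable. If $z_0,d_0,d_1,\dots$ are bounded in $L^r$, then so is $z_t$. Moreover, the hypothesis on $G_t$ also holds for all exponents slightly larger than $r$.*

*Proof.* Put $\Psi_{s,t}=G_{t-1}\cdots G_s$, so that $z_t=\Psi_{0,t}z_0+\sum_{s=1}^{t}\Psi_{s,t}d_{s-1}$. Lemma 2.4 gives
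$$
\mathbb E|\Psi_{s,t}d_{s-1}|^r\le c\gamma^{t-s}\,\mathbb E|d_{s-1}|^r,
$$
and the term containing $z_0$ is bounded in the same way. We sum these bounds by Minkowski's inequality if $r\ge1$, and by the subadditivity of $|\cdot|^r$ if $r<1$. Finally, if $\|G_t\|\le b$ and $r'>r$, then $\mathbb E\|\Psi_{0,t}\|^{r'}\le c\,(b^{r'-r}\gamma)^t$. ∎

Both schemes have the following structure. The encoder, which can reproduce the past inputs, runs the observer
$$
z_{t+1}=A_tz_t+B_tu_t+d_t,\qquad d_t:=L_t(y_t-C_tz_t),\qquad z_0=0 .
$$
For a sampling period $T\in\mathbb N$, the $j$th *interval* consists of the times $jT\le t<(j+1)T$. We abbreviate
$$
\Phi_j:=\Phi_{jT,(j+1)T},\qquad N_j:=N_{jT,(j+1)T},\qquad D_j:=\sum_{t=jT}^{(j+1)T-1}\Phi_{t+1,(j+1)T}\,d_t .
$$
The controller applies $u_t=K_t\hat z_t$ and predicts by $\hat z_{t+1}=A_t\hat z_t+B_tu_t$, starting from $\hat z_0=0$. At time $(j+1)T$, it adds $\Phi_jq_j$ to the prediction, where $q_j$ is the vector decoded during the $j$th interval. The prediction error $e_j:=z_{jT}-\hat z_{jT}$ then satisfies
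$$
e_{j+1}=\Phi_j(e_j-q_j)+D_j,\qquad e_0=0.\tag{3}
$$

**Lemma 2.6.** *After decreasing $p>\eta$ if necessary, the following statements hold for every $T$.*

1. *The sequence $D_j$ is bounded in $L^p$. Each $D_j$ depends only on $x_0$, the noises in (1), and $\theta_0,\dots,\theta_{(j+1)T-1}$.*
2. *If $e_j$ is bounded in $L^\eta$, then so is $x_t$.*

*Proof.* The observer error does not depend on the input, because
$$
x_{t+1}-z_{t+1}=(A_t-L_tC_t)(x_t-z_t)+w_t-L_tv_t .
$$
By Lemma 2.5, it is bounded in $L^p$ for some $p>\eta$. Hence so is $d_t=L_t(C_t(x_t-z_t)+v_t)$, and statement 1 follows.

On the $j$th interval, $|z_t-\hat z_t|\le a^T(|e_j|+\sum_{s=jT}^{t-1}|d_s|)$. Under the hypothesis of statement 2, $\hat z_t-x_t$ is therefore bounded in $L^\eta$. It remains to apply Lemma 2.5 to
$$
x_{t+1}=(A_t+B_tK_t)x_t+B_tK_t(\hat z_t-x_t)+w_t .\qquad\blacksquare
$$

## 3. Preliminary results on open-loop volume growth

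Let $P$ be symmetric and positive definite. Let $\xi$ be a unit eigenvector for its largest eigenvalue, selected by a fixed measurable rule. For $N\ge0$, define
$$
P^{[N]}:=P-(1-2^{-N})\|P\|\,\xi\xi^\top .
$$
This operation shortens the longest axis of the ellipsoid $\{e:|P^{-1}e|\le1\}$ by the factor $2^{-N}$.

Given a constant $c_0\ge1$ and $\mathcal F_{(j+1)T}$-measurable numbers $\mu_j>0$, we define the *zoom matrices* by
$$
P_0=I,\qquad M_j=\Phi_jP_j^{[N_j]},\qquad P_{j+1}=c_0\big(M_jM_j^\top+\mu_j^2I\big)^{1/2}.\tag{4}
$$
The matrix $P_j$ is $\mathcal F_{jT}$-measurable. We denote its selected eigenvector by $\xi_j$.

The first lemma shows how (4) bounds the prediction error.

**Lemma 3.1.** *Let $e,d\in\mathbb R^n$ and $\hat\alpha\in\mathbb R$. Put $\alpha=\xi_j^\top P_j^{-1}e$ and $e^+=\Phi_j(e-\hat\alpha\|P_j\|\xi_j)+d$. Then*
$$
c_0|P_{j+1}^{-1}e^+|\le2^{N_j}|\alpha-\hat\alpha|+|P_j^{-1}e|+|d|/\mu_j .
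$$

*Proof.* We have $e^+=M_jf+d$, where
$$
f=2^{N_j}(\alpha-\hat\alpha)\xi_j+(I-\xi_j\xi_j^\top)P_j^{-1}e .
$$
The claim follows because (4) gives $c_0\|P_{j+1}^{-1}M_j\|\le1$ and $c_0\|P_{j+1}^{-1}\|\le1/\mu_j$. ∎

The second lemma describes the effect of the two operations in (4) on volumes.

**Lemma 3.2.** *For $1\le k\le n$, $N\ge0$, $\mu>0$, and $\tau\in(0,1]$,*
$$
m_k(P^{[N]})\le\max\{2^{-N/k}m_k(P),\ m_{k+1}(P)\},\tag{5}
$$
$$
m_k\big((MM^\top+\mu^2I)^{1/2}\big)\le2\max\{m_k(M),\ \tau\|M\|,\ \tau^{-n}\mu\}.\tag{6}
$$

*Proof.* Let $\sigma_1\ge\dots\ge\sigma_n$ be the eigenvalues of $P$. Those of $P^{[N]}$ are $2^{-N}\sigma_1,\sigma_2,\dots,\sigma_n$. A product of $k$ of them that contains the first is at most $2^{-N}\sigma_1\cdots\sigma_k$. A product that omits the first exists only if $k<n$, and it is at most $\sigma_2\cdots\sigma_{k+1}$. The geometric mean of $\sigma_2,\dots,\sigma_{k+1}$ does not decrease when $\sigma_1$ is adjoined. This proves (5).

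For (6), let $\sigma_i$ instead denote the singular values of $M$. The left side is at most twice the geometric mean of the numbers $\max\{\sigma_i,\mu\}$, $i\le k$. If $\sigma_k\ge\mu$, this mean is $m_k(M)$. Otherwise, put $s=\max\{\tau\|M\|,\tau^{-n}\mu\}$. The $k$th number is $\mu\le\tau^ns$, and each of the others is at most $s/\tau$. Their product is therefore at most $s^k$. ∎

Suppose that (2) holds. By Lemma 2.4, there are numbers $\delta_T\to0$ such that
$$
\mathbb E\Big[\big(Z^{(k)}_{jT,(j+1)T}\big)^\eta\,\Big|\,\mathcal F_{jT}\Big]\le\delta_T\qquad\text{for all } j \text{ and } k.\tag{7}
$$

**Lemma 3.3.** *Suppose that (2) holds and that $(2c_0)^\eta\delta_T\le1/4$. If $\mu_j$ is bounded in $L^\eta$, then so is $\|P_j\|$.*

*Proof.* Put $c=(2c_0)^\eta$, $b=a^{T\eta}$, and $g_{k,j}=\mathbb E\,m_k(P_j)^\eta$. In particular, $g_{n+1,j}=0$. By (5),
$$
m_k(M_j)\le\max\big\{Z^{(k)}_{jT,(j+1)T}\,m_k(P_j),\ a^Tm_{k+1}(P_j)\big\}.
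$$
We also have $\|M_j\|\le a^T\|P_j\|$. Insert these bounds into (6), raise to the power $\eta$, and replace the maximum by a sum. Taking expectations and using (7), we obtain
$$
g_{k,j+1}\le\tfrac14g_{k,j}+cb\,g_{k+1,j}+cb\,\tau^\eta g_{1,j}+c\,\tau^{-n\eta}\,\mathbb E\mu_j^\eta .
$$

Let $\omega=4cb$ and $V_j=\sum_{k=1}^n\omega^kg_{k,j}$. Multiply the last inequality by $\omega^k$ and sum over $k$. The first two terms contribute at most $V_j/4$ each. The third contributes at most $cb\,\tau^\eta n\,\omega^{n-1}V_j$, which is at most $V_j/4$ once $\tau$ is fixed small enough. The fourth is bounded in $j$. Thus $V_{j+1}\le\frac34V_j+\text{const}$, and so $g_{1,j}=\mathbb E\|P_j\|^\eta$ is bounded. ∎

The last lemma gives necessity for both types of channel. We denote the channel output by $o_t$ and write $o_{<t}=(o_0,\dots,o_{t-1})$, with $o_{\le t}$ defined similarly.

We use two standard facts about random vectors $X,W\in\mathbb R^k$ with finite $\eta$th moments. Their entropies lie in $[-\infty,\infty)$, with the value $-\infty$ when there is no density. The maximum-entropy bound [17, Chapter 12] is
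$$
2^{h(X)/k}\le c_{k,\eta}\,(\mathbb E|X|^\eta)^{1/\eta}.\tag{8}
$$
If $W$ is independent of $(X,O)$, then
$$
2^{2h(X+W\mid O)/k}\ge2^{2h(X\mid O)/k}+2^{2h(W)/k}.\tag{9}
$$
This is the entropy power inequality [17, Chapter 17], applied for each value of $O$ and averaged by Jensen's inequality.

**Lemma 3.4.** *Suppose that, conditionally on $\theta$, the following hold for every $t$:*

- *$u_t$ is a function of $o_{\le t}$;*
- *$w_t$ is independent of $(x_t,o_{\le t})$;*
- *$\mathrm I(x_t;o_t\mid o_{<t})\le R_t$.*

*If $x_t$ is bounded in $L^\eta$, then (2) holds.*

*Proof.* Fix $k$ and $t$, and condition on $\theta$. Almost surely, every $x_s$ has a finite conditional $\eta$th moment. The positive constants $c_1,c_2$ below do not depend on $t$ or $\theta$.

We first claim that, for every $F\in\mathbb R^{k\times n}$ and every $s$,
$$
2^{2h(Fw_s)/k}\ge c_1\det(FF^\top)^{1/k}.\tag{10}
$$
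We may assume that $F$ has rank $k$. Write $F=(FF^\top)^{1/2}U$, where $U$ has orthonormal rows. Let $U'$ consist of the rows that complete $U$ to an orthogonal matrix. Then $h(Uw_s)\ge h(w_s)-h(U'w_s)$, with the last term absent if $k=n$. The right side is bounded below by Assumption 2.3 and (8), which proves (10).

For a set $J$ of $k$ indices, let $F_s$ consist of the rows of $\Phi_{s,t}$ indexed by $J$. Put $\mathcal N_s=2^{2h(F_sx_s\mid o_{<s})/k}$. For $s<t$,
$$
F_{s+1}x_{s+1}=F_sx_s+F_{s+1}B_su_s+F_{s+1}w_s .
$$
The middle term is a function of $o_{\le s}$. Moreover, $h(F_sx_s\mid o_{\le s})\ge h(F_sx_s\mid o_{<s})-R_s$. Hence (9) and (10) give
$$
\mathcal N_{s+1}\ge2^{-2R_s/k}\mathcal N_s+c_1\det(F_{s+1}F_{s+1}^\top)^{1/k}.
$$
Iterating, and using (8) at time $t$, we get
$$
c_{k,\eta}^2(\mathbb E_\theta|x_t|^\eta)^{2/\eta}\ge\mathcal N_t\ge c_1\sum_{s=1}^t2^{-2N_{s,t}/k}\det(F_sF_s^\top)^{1/k}.
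$$

As $J$ varies, $\det(F_sF_s^\top)$ runs through the principal $k\times k$ minors of $\Phi_{s,t}\Phi_{s,t}^\top$. Their sum is at least $m_k(\Phi_{s,t})^{2k}$, so the sum of their $k$th roots is at least $m_k(\Phi_{s,t})^2$. Summation over $J$ yields
$$
\mathbb E_\theta|x_t|^\eta\ge c_2\Big(\sum_{s=1}^t\big(Z^{(k)}_{s,t}\big)^2\Big)^{\eta/2}.
$$

Now average over $\theta$. By stationarity and monotone convergence, the variable $S=\sum_{i\ge0}(Z^{(k)}_{-i,0})^2$ satisfies $\mathbb ES^{\eta/2}<\infty$. Therefore $(Z^{(k)}_{-i,0})^\eta$ tends to zero almost surely and is dominated by $S^{\eta/2}$. It follows that $\mathbb E(Z^{(k)}_{0,i})^\eta\to0$, and Lemma 2.4 gives $\rho_k<1$. ∎

## 4. Stabilization over digital channels

### 4.1. System model

#### 4.1.1. Channel

In this section, $R_t$ is integer-valued, and $R_t=0$ represents a lost packet. At time $t$, the encoder selects $o_t\in\{0,1\}^{R_t}$ as a measurable function of $y_0,\dots,y_t$ and $\theta_0,\dots,\theta_t$. The controller selects $u_t$ as a measurable function of $o_{\le t}$ and $\theta_0,\dots,\theta_t$.

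#### 4.1.2. Zooming quantizer

Since the noise is unbounded, no prescribed ellipsoid contains the whole error. The encoder therefore splits it as
$$
e_j=\bar e_j+r_j .
$$
The part $\bar e_j$ will lie in the ellipsoid of $P_j$. The remainder $r_j$ collects disturbances whose size has not yet been confirmed to the controller. Both ends hold a scalar threshold $\nu_j$ for it. Initially, $r_0=0$ and $\nu_0=1$. We also fix a zoom-out factor $\Lambda\ge1$.

At time $jT$, the encoder computes $\alpha_j=\xi_j^\top P_j^{-1}\bar e_j$ and forms an infinite binary string. The first bit tells whether $|r_j|\le\nu_j$. The remaining bits locate $\alpha_j$ by repeated bisection of $[-1,1]$. The string is sent in order, so its first $N_j$ bits arrive during the $j$th interval.

Let $\hat\alpha_j$ be the midpoint of the resulting subinterval, with $\hat\alpha_j=0$ if $N_j\le1$. The decoded vector is
$$
q_j=\hat\alpha_j\|P_j\|\,\xi_j.\tag{11}
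$$
The remainder and the threshold are updated by
$$
(r_j',\nu_j')=\begin{cases}(r_j,\nu_j)&\text{if } N_j=0,\\(0,0)&\text{if } N_j\ge1\text{ and }|r_j|\le\nu_j,\\(r_j,\Lambda\nu_j)&\text{if } N_j\ge1\text{ and }|r_j|>\nu_j,\end{cases}\tag{12}
$$
$$
r_{j+1}=\Phi_jr_j'+D_j,\qquad\nu_{j+1}=\|\Phi_j\|\nu_j'+1.\tag{13}
$$
The zoom matrix follows (4) with $c_0=4$ and $\mu_j=a^T\nu_j$. The controller can distinguish the three cases in (12), so both ends hold the same $\nu_j$ and $P_j$.

### 4.2. Stability analysis

#### 4.2.1. Main result in the digital case

**Theorem 4.1.** *Let $\eta>0$, and suppose that Assumptions 2.1–2.3 hold. The plant (1) is stabilizable over the digital channel if and only if $\rho_k<1$ for all $k=1,\dots,n$. In that case, the above scheme stabilizes the plant when first $T$ and then $\Lambda$ are chosen sufficiently large.*

**Remark 4.1 (Knowledge of the environment).** The encoder uses $\theta_t$ at time $t$ only to truncate its string. For a packet-loss channel, an acknowledgment after each transmission is thus enough. On the other hand, Lemma 3.4 applies even if both ends know the entire future of $\theta$. Such knowledge does not enlarge the class of stabilizable plants satisfying our assumptions. △

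**Remark 4.2 (Noise-free plants).** Suppose that $w_t=v_t=0$ and that (2) holds. For $\gamma>1$, the variables $\gamma^tx_t$, $\gamma^tu_t$, and $\gamma^ty_t$ obey (1) with the matrices $(\gamma A_t,\gamma B_t,C_t)$. If $\gamma$ is close to 1, this plant still satisfies (2), and it satisfies Assumption 2.2 with the gains $K_t$ and $\gamma L_t$. Sufficiency does not use the entropy bound, so we obtain $\mathbb E|x_t|^\eta=O(\gamma^{-\eta t})$. The same argument applies in Section 5. △

#### 4.2.2. Proof of main result

Two lemmas are needed. The first shows that the quantizer never saturates.

**Lemma 4.2.** *For every $j$, we have $|P_j^{-1}\bar e_j|\le1$.*

*Proof.* The claim holds for $j=0$. If it holds for $j$, then $|\alpha_j|\le1$, and hence $|\alpha_j-\hat\alpha_j|\le2^{1-N_j}$. By (3) and (13),
$$
\bar e_{j+1}=\Phi_j(\bar e_j-q_j)+\Phi_j(r_j-r_j').
$$
In each case of (12), we have $|r_j-r_j'|\le\nu_j$. The last term therefore has norm at most $\mu_j$. Lemma 3.1 gives $4|P_{j+1}^{-1}\bar e_{j+1}|\le2+1+1$. ∎

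The second lemma treats the remainder. It uses (7) only for $k=1$.

**Lemma 4.3.** *Suppose that (2) holds and that $2^p(\delta_T+a^{T\eta}\Lambda^{\eta-p})\le1/2$. Then $r_j$ and $\nu_j$ are bounded in $L^\eta$.*

*Proof.* For $\nu>0$, define
$$
W(r,\nu):=\max\{\nu^\eta,\ \Lambda^p|r|^p\nu^{\eta-p}\},
$$
and put $W(0,0)=0$. Considering the cases $|r|\le\nu$ and $|r|>\nu$ shows that $W(r,\nu)\ge\max\{\nu,|r|\}^\eta$. It thus suffices to bound the expectation of $W_j=W(r_j,\nu_j)$.

If $|r|>\nu$, then
$$
W(r,\Lambda\nu)=\Lambda^\eta|r|^p\nu^{\eta-p}=\Lambda^{\eta-p}W(r,\nu).
$$
Consequently, (12) gives
$$
W(r_j',\nu_j')\le\big(\mathbf 1_{\{N_j=0\}}+\Lambda^{\eta-p}\big)W_j .
$$

Since $\nu_{j+1}\ge\max\{\|\Phi_j\|\nu_j',1\}$ and $\eta<p$, (13) implies
$$
\nu_{j+1}^\eta\le2^p\big(\|\Phi_j\|^\eta(\nu_j')^\eta+1\big),
$$
$$
|r_{j+1}|^p\nu_{j+1}^{\eta-p}\le2^p\big(\|\Phi_j\|^\eta|r_j'|^p(\nu_j')^{\eta-p}+|D_j|^p\big).
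$$
In the second line, the first summand is omitted if $\Phi_jr_j'=0$. Hence
$$
W_{j+1}\le2^p\|\Phi_j\|^\eta\big(\mathbf 1_{\{N_j=0\}}+\Lambda^{\eta-p}\big)W_j+2^p\big(1+\Lambda^p|D_j|^p\big).
$$

Now $\|\Phi_j\|\mathbf 1_{\{N_j=0\}}\le Z^{(1)}_{jT,(j+1)T}$, and $W_j$ is $\mathcal F_{jT}$-measurable. By (7) and Lemma 2.6, we conclude that $\mathbb EW_{j+1}\le\frac12\mathbb EW_j+\text{const}$. ∎

*Proof of Theorem 4.1.* Consider any encoder and controller, and condition on $\theta$. The variables $x_t$ and $o_{\le t}$ are functions of $x_0$, $w_{<t}$, and $v_{\le t}$, and $o_t$ takes at most $2^{R_t}$ values. The hypotheses of Lemma 3.4 are therefore satisfied, which proves necessity.

Conversely, assume (2), and take $p$ as in Lemma 2.6. Choose $T$ and then $\Lambda$ so that
$$
8^\eta\delta_T\le\tfrac14,\qquad2^p\delta_T\le\tfrac14,\qquad2^pa^{T\eta}\Lambda^{\eta-p}\le\tfrac14 .
$$
By Lemma 4.3, $r_j$ and $\mu_j=a^T\nu_j$ are bounded in $L^\eta$. By Lemma 3.3, so is $\|P_j\|$. Lemma 4.2 gives $|e_j|\le\|P_j\|+|r_j|$, and Lemma 2.6 completes the proof. ∎

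## 5. Stabilization over Gaussian fading channels

### 5.1. System model

#### 5.1.1. Channel

The channel is now
$$
o_t=H_t\chi_t+\zeta_t .
$$
Here $H_t=H(\theta_t)$ is a real gain. The $\zeta_t$ are i.i.d. standard normal variables, independent of $\theta$, $x_0$, and the noises in (1).

The input $\chi_t$ is a measurable function of $y_0,\dots,y_t$, of $o_{<t}$, and of $\theta_0,\dots,\theta_{t-1}$. It must satisfy the power constraint
$$
\mathbb E_\theta\chi_t^2\le1\quad\text{almost surely, for every } t.\tag{14}
$$
Thus power cannot be shifted between realizations of the environment. Other power and noise levels are absorbed into $H_t$. The controller is as in Section 4, and we set
$$
R_t:=\tfrac12\log(1+H_t^2).
$$

#### 5.1.2. Linear encoder

Let $\eta\ge2$. Write $\|X\|_\theta=(\mathbb E_\theta|X|^\eta)^{1/\eta}$ and $\kappa=(\mathbb E|\zeta_0|^\eta)^{1/\eta}$. We use (4) with
$$
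c_0=3+\kappa,\qquad\mu_j=1+\|D_j\|_\theta .
$$
By Lemma 2.6, $P_j$ is then a function of $\theta_0,\dots,\theta_{jT-1}$, and both ends know it.

At time $jT$, set $\alpha_j=\xi_j^\top P_j^{-1}e_j$ and $\hat\alpha_{j,jT}=0$. On the $j$th interval, we use the recursion of [16]:
$$
\chi_t=2^{N_{jT,t}}(\alpha_j-\hat\alpha_{j,t}),\qquad\hat\alpha_{j,t+1}=\hat\alpha_{j,t}+2^{-N_{jT,t}}\frac{H_to_t}{1+H_t^2}.
$$
The decoded vector is given by (11) with $\hat\alpha_j=\hat\alpha_{j,(j+1)T}$.

### 5.2. Stability analysis

#### 5.2.1. Main result in the Gaussian case

**Theorem 5.1.** *Let $\eta\ge2$, and suppose that Assumptions 2.1–2.3 hold. The plant (1) is stabilizable over the Gaussian fading channel under (14) if and only if $\rho_k<1$ for all $k=1,\dots,n$. In that case, the above scheme stabilizes the plant for every sufficiently large $T$.*

#### 5.2.2. Proof of main result

**Lemma 5.2.** *The scheme satisfies (14), and $\|P_j^{-1}e_j\|_\theta\le1$ for every $j$.*

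*Proof.* The bound holds for $j=0$. Assume it for $j$, so that $\|\alpha_j\|_\theta\le1$. For $jT\le t\le(j+1)T$, put $S_t=2^{N_{jT,t}}(\alpha_j-\hat\alpha_{j,t})$. Substitution gives
$$
S_{t+1}=2^{-R_t}(S_t-H_t\zeta_t).
$$
Since $4^{-R_t}H_t^2=1-4^{-R_t}$, induction on $t$ shows that
$$
S_t=2^{-N_{jT,t}}\alpha_j+Y_t .
$$
Given $\theta$, the variable $Y_t$ is centered normal with variance $1-4^{-N_{jT,t}}$, and it is independent of $\alpha_j$.

As $\eta\ge2$, we have $\mathbb E_\theta\alpha_j^2\le1$. Hence $\mathbb E_\theta S_t^2\le1$, which is (14) on the $j$th interval. At the end of the interval,
$$
2^{N_j}\|\alpha_j-\hat\alpha_j\|_\theta=\|S_{(j+1)T}\|_\theta\le1+\kappa .
$$
Apply Lemma 3.1 to (3) and use Minkowski's inequality. The result is
$$
c_0\|P_{j+1}^{-1}e_{j+1}\|_\theta\le(1+\kappa)+1+1=c_0 .\qquad\blacksquare
$$

*Proof of Theorem 5.1.* Consider any encoder and controller satisfying (14), and condition on $\theta$. The noise $\zeta_t$ is independent of $(x_t,\chi_t,o_{<t})$, and $\mathbb E_\theta o_t^2\le1+H_t^2$. Hence
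$$
\mathrm I(x_t;o_t\mid o_{<t})\le h(o_t)-h(\zeta_t)\le R_t .
$$
The other hypotheses of Lemma 3.4 hold by causality and Assumption 2.3. This proves necessity.

Conversely, assume (2) and take $T$ with $(2c_0)^\eta\delta_T\le1/4$. The sequence $\mu_j$ is bounded in $L^\eta$ by Lemma 2.6, so $\|P_j\|$ is bounded in $L^\eta$ by Lemma 3.3. Lemma 5.2 gives $\mathbb E|e_j|^\eta\le\mathbb E\|P_j\|^\eta$, and Lemma 2.6 completes the proof. ∎

## 6. Time-invariant plants and jump plants

#### On time-invariant plants

Let $A_t=A$ have eigenvalues ordered as $|\lambda_1|\ge\dots\ge|\lambda_n|$, and put $\lambda_{n+1}=0$. Define
$$
\varphi(s):=\lim_{t\to\infty}\big(\mathbb E\,2^{-sN_{0,t}}\big)^{1/t}.
$$
In the three models listed after Assumption 2.1, this function is:

- $\mathbb E\,2^{-sR_0}$, for i.i.d. rates;
- the spectral radius of $\Pi\operatorname{diag}(2^{-sR(i)})$, for a Markov chain with transition matrix $\Pi$;
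- $(\mathbb E\,2^{-s\ell R_0})^{1/\ell}$, for blocks of length $\ell$.

**Corollary 6.1.** *In these three models, the plant is stabilizable over the channel of Theorem 4.1 or Theorem 5.1 if and only if*
$$
|\lambda_1\cdots\lambda_k|^{\eta/k}\,\varphi(\eta/k)<1\tag{15}
$$
*for every $k$ such that $|\lambda_k|\ge1$ and $|\lambda_k|>|\lambda_{k+1}|$.*

*Proof.* By Gelfand's formula for $\wedge^kA$, the left side of (15) is $\rho_k$. We must show that the listed indices suffice.

The function $\log\varphi$ is convex and nonpositive on $[0,\infty)$, and it vanishes at 0. Hence $\psi(k)=k\log\varphi(\eta/k)$ is convex, nonpositive, and nonincreasing in the real variable $k>0$. Extend
$$
k\log\rho_k=\eta\sum_{i\le k}\log|\lambda_i|+\psi(k)
$$
to real $k$ by interpolating the sum linearly. The extension is convex between consecutive listed indices, and also between 0 and the first of them. Its upper limit at 0 is nonpositive, and it decreases after the last listed index. If it is negative at the listed indices, it is therefore negative at $k=1,\dots,n$. If no index is listed, then all $|\lambda_i|<1$ and the conclusion is immediate. ∎

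For $\eta=2$, the inequalities (15) are among the necessary conditions of [4, 6]. Those conditions are thus sufficient in every dimension and for every Jordan structure. Sufficiency persists if the initial Markov state or the block phase is fixed, since this amounts to conditioning on an event of positive probability.

#### On jump plants

For a constant rate, Theorem 4.1 gives the vector counterpart of the result in [7].

**Corollary 6.2.** *The plant (1) is stabilizable over a digital channel of constant rate $R$ if and only if*
$$
R>\max_{1\le k\le n}\ \frac k\eta\,\lim_{t\to\infty}\frac1t\log\mathbb E\big\|\wedge^k(A_{t-1}\cdots A_0)\big\|^{\eta/k}.
$$

When $n=\eta=2$ and the environment is i.i.d., the criterion (2) has a closed form, even with random rates. Define $\mathcal L(X)=\mathbb E[4^{-R_0}A_0XA_0^\top]$. Equivalence of the spectral and Frobenius norms, together with multiplicativity of the determinant, gives
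$$
\rho_1=\lim_{t\to\infty}\big(\operatorname{tr}\mathcal L^t(I)\big)^{1/t},\qquad\rho_2=\mathbb E\big[2^{-R_0}|\det A_0|\big].\tag{16}
$$

## 7. Numerical examples

We take $n=\eta=2$ and $B_t=C_t=I$. The channel carries two-bit packets, which are lost independently with probability $1/4$. Thus $\mathbb E\,4^{-R_0}=19/64$ and $\mathbb E\,2^{-R_0}=7/16$.

### 7.1. A plant between the earlier conditions

Let $A=\operatorname{diag}(1.8,\,1.25)$. Then
$$
\rho_1=3.24\cdot\tfrac{19}{64}<0.962,\qquad\rho_2=2.25\cdot\tfrac7{16}<0.985,
$$
so the plant is stabilizable.

Suppose instead that each packet is divided into fixed shares $b_1+b_2\le2$, as in the sufficient condition of [4]. The scalar criterion requires
$$
\lambda_i^2\big(\tfrac14+\tfrac34\,4^{-b_i}\big)<1,\qquad i=1,2 .
$$
This forces $4^{-b_1}<0.0782$ and $4^{-b_2}<0.52$. Then $4^{-(b_1+b_2)}<0.041<1/16$, which is impossible even for real-valued shares.

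### 7.2. A plant with noncommuting modes

Let $A_t$ be i.i.d. and independent of the losses, taking each of the values
$$
c\begin{bmatrix}1&1\\0&1\end{bmatrix},\qquad c\begin{bmatrix}1&0\\1&1\end{bmatrix}
$$
with probability $1/2$. Consider symmetric matrices with both diagonal entries equal to $x$ and off-diagonal entry $y$. On these matrices, $\mathcal L$ acts by
$$
(x,y)\mapsto\tfrac{19}{64}c^2\big(\tfrac32x+y,\ x+y\big).
$$
By (16), $\rho_1=\frac{19}{256}(5+\sqrt{17})\,c^2$ and $\rho_2=\frac7{16}c^2$. The plant is therefore stabilizable exactly when
$$
c^2<\frac{256}{19(5+\sqrt{17})}\approx1.477 .
$$
Here the growth of lengths is the binding constraint. Without packet losses, the growth of areas is binding instead, and the condition becomes $c^2<4$.

## 8. Conclusion

We obtained an exact criterion for moment stabilization of vector plants when the channel rate and the plant matrices are random. One condition arises for each dimension of volume. A single causal rule, which refines the longest axis of a predicted ellipsoid, stabilizes the plant whenever all these conditions hold.

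The proofs rely on both ends learning the environment. They do not cover channels without acknowledgments, modes hidden from the controller, or undetected errors on discrete channels. For Gaussian channels, the converse does not cover encoders that shift power between realizations of the environment.

## Appendix

*Proof of Lemma 2.4.* Fix $T\ge1$ and put $\varepsilon_T=\beta b^g\,\mathbb EX_{0,T}$. Since $X_{s,s+g+T}\le b^gX_{s+g,s+g+T}$, Assumption 2.1 gives
$$
\mathbb E[X_{s,s+g+T}\mid\mathcal F_s]\le\varepsilon_T .
$$
Divide $[s,t)$ into intervals of length $g+T$ and one shorter interval. Successive conditioning yields
$$
\mathbb E[X_{s,t}\mid\mathcal F_s]\le b^{g+T}\,\varepsilon_T^{\lfloor(t-s)/(g+T)\rfloor}.\tag{17}
$$
Hence $\limsup_t(\mathbb EX_{0,t})^{1/t}\le\varepsilon_T^{1/(g+T)}$ for every $T$. The lower limit of the right side is $\liminf_T(\mathbb EX_{0,T})^{1/T}$, so $\rho$ exists.

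If statement 2 holds, we can choose $T$ with $\varepsilon_T\le1/2$, and (17) gives statement 3. Statement 3 implies statement 1 by taking expectations, and statement 1 implies statement 2. ∎
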